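\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\minn}{\operatorname{Min}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\len}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{An elementary proof of the Beck--Leamer theorem on syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

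\begin{document}

\begin{abstract}
Let $M$ be a finitely generated module with eventually non-decreasing Betti
numbers over a commutative noetherian local ring $R$. Beck and Leamer proved
that the supports of the high syzygies of $M$ are unions of irreducible
components of $\spec(R)$ and repeat with period two. We give a short proof
based on additivity of length, Nakayama's lemma and the finiteness of the set
of associated primes. We also deduce that, when $M$ has infinite projective
dimension, its high syzygies have the same dimension as $R$, whether or not
$R$ is equidimensional.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows $(R,\m,k)$ is a commutative noetherian local ring and $M$ is a
finitely generated $R$-module with minimal free resolution
\[
\cdots\xrightarrow{\ \delta_3\ }R^{\beta_2}\xrightarrow{\ \delta_2\ }
R^{\beta_1}\xrightarrow{\ \delta_1\ }R^{\beta_0}\longrightarrow 0 .
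\]
Thus $\beta_n$ is the $n$th Betti number of $M$, and
$\Omega_n:=\coker(\delta_{n+1})$ is its $n$th syzygy module. For a finitely
generated module $N$, we write $\minn(N)$ for the set of minimal primes of its
support $\supp(N)$, and $\ass(N)$ for the set of its associated primes.

The purpose of this note is to give a simple proof of the following result of
K.~Beck and M.~Leamer \cite[Theorem 8]{BL}. Their complete statement appears
below as Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
If the Betti numbers of $M$ are eventually non-decreasing, then
$\minn(\Omega_n)\subseteq\minn(R)$ and $\supp(\Omega_n)=\supp(\Omega_{n+2})$
for every sufficiently large $n$.
\end{theorem}

They conclude that $\dim(\Omega_n)$ stabilizes provided that $R$ is
equidimensional \cite[Corollary 2]{BL}. That proviso can be dropped, as we show
in Corollary~\ref{cor:dim}.

\begin{corollary}\label{cor:intro}
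If the Betti numbers of $M$ are eventually non-decreasing, then
$\dim(\Omega_n)$ is independent of $n$ for $n\gg0$.
\end{corollary}

This answers the next question, taken from \cite[Question 3]{BL} and studied
earlier in \cite{CKST}, for all such modules.

\begin{question}\label{q:dim}
Does $\dim(\Omega_n)$ stabilize for every finitely generated $R$-module $M$?
\end{question}

L.~Avramov \cite{Av} conjectured that Betti numbers are always eventually
non-decreasing. By Corollary~\ref{cor:intro}, his conjecture would give an
affirmative answer over every $R$.

The proof of Theorem~\ref{thm:intro} in \cite{BL} has two stages. First the
supports are shown to stabilize, using a lemma on localized resolutions and the
descending chain condition on closed sets. Then one localizes at a minimal
prime of the stable support and removes the unit entries from the
differentials. Two long exact sequences of local cohomology show that the
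lengths of alternate syzygies do not increase. Once these lengths are constant,
a socle argument shows that the localized ring has no local cohomology in
positive degrees, and Grothendieck's non-vanishing theorem forces it to be
artinian.

For modules $M$ of finite length, A.~De~Stefani, C.~Huneke and
L.~N\'u\~nez-Betancourt \cite[Proposition 5.7]{DHN} gave another proof that
high syzygies have a minimal prime of $R$ in their support. They adjoin a
differential to the ring and interpret the drop in length as a multiplicity.
Also for $M$ of finite length, M.~Asgharzadeh \cite[Proposition 7.8]{As}
deduced from the Beck--Leamer theorem that the nonzero high syzygies have full
support, which contains that case of Corollary~\ref{cor:intro}.

The idea of comparing the lengths of $\Omega_n$ and $\Omega_{n+2}$ comes from
\cite{BL}, and we keep it. Two things are different here. First, the case of
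equal lengths is settled directly by Nakayama's lemma, so that we need no higher
local cohomology, no multiplicities and no normal form for the matrices.
Second, we follow the lengths, allowing them to be infinite, at all the primes
of the finite set $\ass(R)$ at once. Their stabilization yields both assertions
of Theorem~\ref{thm:intro}, so there is no separate argument for the supports.

\section*{Results}

Lengths are denoted by $\len$ and take values in $\mathbb{N}\cup\{\infty\}$.
The length of a localization $N_\q$ is taken over $R_\q$. Recall that for $N$
finitely generated, $\ass(N)$ is finite and contains $\minn(N)$
\cite[Theorem 6.5]{Mat}, and that $\q\in\minn(N)$ if and only if
$0<\len(N_\q)<\infty$.

The proof of the theorem needs one lemma.

\begin{lemma}\label{lem:square}
Let $(S,\n)$ be a noetherian local ring and $\alpha$ an endomorphism of a
finitely generated free $S$-module $F$, with kernel $K$ and cokernel $C$. Then
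$\len(K)\leq\len(C)$. If $0<\len(K)=\len(C)<\infty$, then $S$ is artinian.
\end{lemma}

\begin{proof}
We may assume that $\len(C)<\infty$. At each prime other than $\n$ the square
matrix $\alpha$ is then surjective, hence invertible, so $\len(K)<\infty$.

Let $T$ be the largest submodule of $F$ of finite length. The module
$\alpha(T)$ has finite length, and so does $\alpha^{-1}(T)$ because $K$ does.
Both therefore lie in $T$, which means that $\alpha^{-1}(T)=T$. Writing
$\pi\colon F\to C$ for the projection, we get an exact sequence
\[
0\longrightarrow K\longrightarrow T\xrightarrow{\ \alpha\ }T
\longrightarrow\pi(T)\longrightarrow0 .
\]
Hence $\len(K)=\len(\pi(T))\leq\len(C)$.

If $\len(K)=\len(C)>0$, then $\pi(T)=C\neq\n C$ by Nakayama's lemma, so
$T\nsubseteq\n F$. Thus some $v\in T$ has a unit coordinate, and
$S\cong Sv\subseteq T$ has finite length.
\end{proof}

\begin{theorem}[Beck--Leamer]\label{thm:main}
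Suppose that the Betti numbers of $M$ are eventually non-decreasing. Then every
sufficiently large $n$ has these properties:
\begin{enumerate}[\rm(a)]
\item $\minn(\Omega_n)\subseteq\minn(R)$;
\item $\supp(\Omega_n)=\supp(\Omega_{n+2i})$ for all $i\geq0$;
\item if $\supp(\Omega_n)\neq\spec(R)$, then $\beta_{n+2i}=\beta_{n+2i+1}$ for
all $i\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat even and odd $n$ separately. So let $n$ range over a progression
$P=\{s,s+2,s+4,\dots\}$, with $s\geq1$ so large that $\beta_n\leq\beta_{n+1}$
on $P$. For a prime $\q$ put $\ell_n(\q):=\len((\Omega_n)_\q)$. We localize the
exact sequences
\begin{equation}\label{eq:four}
0\longrightarrow\Omega_{n+2}\longrightarrow R^{\beta_{n+1}}
\xrightarrow{\ \delta_{n+1}\ }R^{\beta_n}\longrightarrow\Omega_n
\longrightarrow0 .
\end{equation}

\emph{Case 1: $\beta_m<\beta_{m+1}$ for some $m\in P$.}
For $\p\in\minn(R)$ the ring $R_\p$ has finite length, and \eqref{eq:four}
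gives
\[
\ell_{n+2}(\p)=\ell_n(\p)+(\beta_{n+1}-\beta_n)\,\len(R_\p).
\]
So $\ell_n(\p)$ is non-decreasing on $P$, and positive for $n>m$. Hence
$\supp(\Omega_n)=\spec(R)$ for all $n>m$ in $P$, and (a), (b) and (c) hold for
these $n$.

\emph{Case 2: $\beta_n=\beta_{n+1}$ for all $n\in P$.}
Here (c) is automatic. Since $\Omega_n$ embeds in a free module,
$\minn(\Omega_n)\subseteq\ass(\Omega_n)\subseteq\ass(R)$, and therefore
\begin{equation}\label{eq:min}
\minn(\Omega_n)=\{\q\in\ass(R)\mid 0<\ell_n(\q)<\infty\}.
\end{equation}
Lemma~\ref{lem:square}, applied to \eqref{eq:four} over $R_\q$, gives
$\ell_{n+2}(\q)\leq\ell_n(\q)$. Non-increasing sequences in
$\mathbb{N}\cup\{\infty\}$ stabilize and $\ass(R)$ is finite, so for all large
$n\in P$ we have
\[
\ell_{n+2}(\q)=\ell_n(\q)\qquad\text{for every }\q\in\ass(R).
\]
For these $n$, \eqref{eq:min} shows that $\minn(\Omega_{n+2})=\minn(\Omega_n)$,
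which gives (b). Moreover, if $\q\in\minn(\Omega_n)$, then
$0<\ell_{n+2}(\q)=\ell_n(\q)<\infty$. By Lemma~\ref{lem:square} the ring $R_\q$
is artinian, which gives (a).
\end{proof}

We now pass from supports to dimensions. The next statement sharpens
\cite[Corollary 9]{BL}, where the limit is identified as $\dim(R)$ for only one
of the two parities.

\begin{corollary}\label{cor:dim}
If $\pd(M)=\infty$ and the Betti numbers of $M$ are eventually non-decreasing,
then $\dim(\Omega_n)=\dim(R)$ for all $n\gg0$.
\end{corollary}

\begin{proof}
Put $d=\dim(R)$, let $n$ be as in Theorem~\ref{thm:main}, and suppose that
$\dim(\Omega_n)<d$. By (c) the matrix $\delta_{n+1}$ is square, so
$\supp(\Omega_n)=V(f)$ with $f=\det(\delta_{n+1})$. As $\Omega_n\neq0$, we have
$f\in\m$.

Choose a prime $\p$ with $\dim(R/\p)=d$; then $f\notin\p$. Factoring out one
non-unit lowers the dimension of a noetherian local ring by at most one, so
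there is a prime $\q\supseteq\p+(f)$ with $\dim(R/\q)\geq d-1$. This prime lies
in $\supp(\Omega_n)$, and it is minimal there because $\dim(\Omega_n)\leq d-1$.
But $\p\subsetneq\q$, contrary to (a).
\end{proof}

If $\pd(M)<\infty$, then $\Omega_n=0$ for $n\gg0$. Corollary~\ref{cor:intro}
follows.

\begin{remark}\label{rmk:credit}
The novelty in Lemma~\ref{lem:square} lies in the proof of the equality case,
not in the statement. The module $T$ is $\operatorname{H}^0_\n(F)$, and the
count giving $\len(K)\leq\len(C)$ is a shortened form of the one in \cite{BL}.
The difference $\len(C)-\len(K)$ is a classical index, which can be expressed
through $\det(\alpha)$; see \cite[Appendix A.2]{Fu}. Counting lengths at a
minimal prime, as in Case~1, is also familiar; compare
\cite[Remark 5.2(iii)]{CKST} and \cite[Lemmas 5 and 6]{BL}. None of these
results is used above.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses neither that $R$ is local nor that the
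resolution is minimal. It applies to any resolution by finitely generated free
modules, of ranks $\beta_n$, over a commutative noetherian ring. To obtain
(a)--(c) for the large $n$ of one parity, the inequality
$\beta_n\leq\beta_{n+1}$ is needed only for the large $n$ of that parity.
\end{remark}

We end with an example of H.~Rahmati, recorded in \cite{CKST} and \cite{BL}. It
illustrates the lemma, and it shows that (a) need not hold as soon as the Betti
numbers become non-decreasing.

\begin{example}
Take $R=k[[x,y]]/(x^2,xy)$ and $M=R/(y)$. For multiplication by $y$ on $R$ we
have $K=T=(x)$, of length $1$, and $C=M$, of length $2$. The first syzygies are
\[
\Omega_1\cong R/(x),\qquad \Omega_2\cong k,\qquad
\Omega_3\cong\m=(x)\oplus(y)\cong\Omega_2\oplus\Omega_1 .
\]
The Betti numbers are therefore $1,1,1,2,3,5,\dots$, and yet
$\minn(\Omega_2)=\{\m\}$ is not contained in $\minn(R)$. Here
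$\beta_2<\beta_3$, and Case~1 gives $\supp(\Omega_n)=\spec(R)$ for all even
$n\geq4$.
\end{example}

\section*{Acknowledgments}

Theorem~\ref{thm:main} is due to Beck and Leamer. They credit C.~Huneke with
many of the key arguments in their proof, and S.~Iyengar with simplifying it.

\begin{thebibliography}{9}

\bibitem{As}
M.~Asgharzadeh, \emph{On the dimension of syzygies}, preprint,
arXiv:1705.04952 (revised version).

\bibitem{Av}
L.~L.~Avramov, \emph{Local algebra and rational homotopy}, Algebraic homotopy
and local algebra (Luminy, 1982), Ast\'erisque \textbf{113--114}, Soc. Math.
France, Paris, 1984, 15--43.

\bibitem{BL}
K.~A.~Beck and M.~J.~Leamer, \emph{Asymptotic behavior of dimensions of
syzygies}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2245--2252;
arXiv:1110.4582.

\bibitem{CKST}
A.~Crabbe, D.~Katz, J.~Striuli and E.~Theodorescu, \emph{Hilbert--Samuel
polynomials for the contravariant extension functor}, Nagoya Math. J.
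\textbf{198} (2010), 1--22.

\bibitem{DHN}
A.~De~Stefani, C.~Huneke and L.~N\'u\~nez-Betancourt, \emph{Frobenius Betti
numbers and modules of finite projective dimension}, J. Commut. Algebra
\textbf{9} (2017), 455--490; arXiv:1412.4266.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, second edition, Springer-Verlag, Berlin,
1998.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced
Mathematics \textbf{8}, Cambridge University Press, Cambridge, 1986.

\end{thebibliography}

\end{document}
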